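\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}

\title[Algebraic degree of planar Hurwitz series]{The spectral curves and the algebraic degree of planar weighted Hurwitz series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

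\begin{abstract}
The genus zero generating series of rationally weighted double Hurwitz numbers with bounded parts is known to be algebraic. We determine its degree exactly, for all bounds on the parts and all multiplicities of the zeros and poles of the weight, by counting the rational spectral curves with prescribed singularities. This gives closed formulas for the degrees of the series of planar hypermaps, constellations and monotone Hurwitz numbers, and for the degree of the harmonic moment map on polynomials.
\end{abstract}

\maketitle

\section{Introduction and the main results}

In this paper we find the exact algebraic degree of the generating series of planar maps with two sets of face weights and, more generally, of genus zero double Hurwitz numbers with a rational weight. The answer is the single formula of Theorem~\ref{thm:main}. Its main special cases are listed in Tables~\ref{tab:formulas} and~\ref{tab:values}.

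\subsection{Planar maps and algebraic series}

Since the work of Tutte~\cite{Tutte}, many families of planar maps have been shown to have algebraic generating series. A central example is that of \emph{hypermaps}, that is, maps whose faces are properly colored black and white. They are counted by the two-matrix model and they contain the Ising model on random maps~\cite{BK}. If the face degrees are bounded, their series is algebraic~\cite{BMS2,BDG}; see~\cite{AB} for a recent treatment. Similar results hold for constellations~\cite{BMS1} and for the planar limit of the Harish-Chandra--Itzykson--Zuber integral~\cite{ZJ}, which counts monotone Hurwitz numbers~\cite{GGN}.

These results describe the series through a system of polynomial equations, but they do not give its \emph{degree}. In small cases the degree can be found by elimination. For the Ising model on four-valent maps, for instance, the parametrization of Boulatov and Kazakov~\cite{BK} has degree~$7$. For solutions of equations with one catalytic variable~\cite{BMJ} there are general upper bounds~\cite{BNS}. To our knowledge, the exact degree for arbitrary bounds on the two kinds of faces was not known in any of the models above.

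\subsection{Weighted Hurwitz numbers}

All these models are instances of the weighted double Hurwitz numbers of Guay-Paquet and Harnad~\cite{GPH}. Fix nonzero integers $\eps_1,\dots,\eps_\ell$ and take the weight
\begin{equation}\label{eq:G}
G(y)=\prod_{c=1}^{\ell}(v_c+y)^{\eps_c},\qquad r=\eps_1+\dots+\eps_\ell .
\end{equation}
Fix also $n,m\ge1$. Let $\Phi$ be the generating series of rooted genus zero $G$-weighted coverings whose two special fibers have all parts at most $n$ and at most $m$, respectively. The parts are marked by $p_1,\dots,p_n$ and $q_1,\dots,q_m$, and the degree is marked by~$t$; see Definition~\ref{def:Phi}. For $G=v+y$ it counts rooted planar hypermaps, with weight $t$ per edge, $v$ per vertex, and $p_k$ (respectively $q_k$) per black (respectively white) face of degree~$k$.

Bonzom, Chapuy, Charbonnier and Garcia-Failde~\cite{BCCG} showed that $\Phi$ is governed by a rational spectral curve whose coefficients solve an algebraic system; see also~\cite{BDKS}. This is the closest earlier work, and it is the only result on Hurwitz numbers that we use.

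\subsection{Algebraic degrees}

For a vector $j=(j_1,\dots,j_\ell)$ of non-negative integers put
\[
J=\sum_{c}\eps_cj_c,\qquad w(j)=|J-1|\prod_{c=1}^{\ell}\binom{n}{j_c}\binom{m}{j_c},
\]
and let
\[
N_+=\sum_{j\colon J>1}w(j),\qquad N_-=\sum_{j\colon J<1}w(j),\qquad N=\max(N_+,N_-).
\]

\begin{theorem}\label{thm:main}
The series $\Phi$ has degree exactly $N$ over the field $\C(p_1,\dots,p_n,q_1,\dots,q_m,v_1,\dots,v_\ell,t)$.
\end{theorem}

Write $C=\binom{n+m}{n}$ and $\kappa=nm/(n+m)$. Vandermonde's identity gives
\begin{equation}\label{eq:diff}
N_+-N_-=(r\kappa-1)\,C^{\ell}.
\end{equation}
If all $\eps_c$ are positive then $N_-=1$, and if all are negative then $N_+=0$. This leads to the following closed formulas.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}
\hline
Model & $G(y)$ & Degree\\
\hline
Hypermaps ($n,m\ge2$) & $v+y$ & $1+(\kappa-1)C$\\
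\hline
One vertex weight ($e\ge2$) & $(v+y)^e$ & $1+(e\kappa-1)C$\\
\hline
Constellations ($\ell\ge2$) & $\prod_{c=1}^\ell(v_c+y)$ & $1+(\ell\kappa-1)C^\ell$\\
\hline
Monotone Hurwitz numbers & $(v+y)^{-1}$ & $(1+\kappa)C$\\
\hline
\end{tabular}
\bigskip
\caption{Algebraic degrees.}\label{tab:formulas}
\end{table}

The second row also gives the degree for hypermaps whose face degrees are multiples of $e$, bounded by $en$ and $em$ (Proposition~\ref{prop:orbifold}). For $e=n=m=2$ we recover the number $7$ mentioned above.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$n=m$ & 1 & 2 & 3 & 4 & 5\\
\hline
$v+y$ & 1 & 1 & 11 & 71 & 379\\
\hline
$(v+y)^2$ & 1 & 7 & 41 & 211 & 1009\\
\hline
$(v+y)^{-1}$ & 3 & 12 & 50 & 210 & 882\\
\hline
\end{tabular}
\bigskip
\caption{The first values.}\label{tab:values}
\end{table}

Theorem~\ref{thm:main} concerns indeterminate weights. At special values the degree may drop, and we do not study when this happens.

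\subsection{Harmonic moments}

Let $f=a_1z+\dots+a_dz^d$, with $a_1>0$, map the unit disc conformally onto a domain $D$. The moments
\[
M_k=\frac1\pi\int_D\zeta^k\,\dd\mathrm{Area}(\zeta),\qquad 0\le k<d,
\]
linearize the Hele-Shaw flow~\cite{Ric}. The Jacobian of the map $f\mapsto(M_k)$ has been studied in~\cite{KT}; here we find its degree. Replace $\sum\bar a_kz^{-k}$ by an independent $g=b_1z^{-1}+\dots+b_dz^{-d}$, and put
\begin{equation}\label{eq:moments}
M_k=\Res_0f^kg\,\dd f,\qquad M_k^*=\Res_\infty g^kf\,\dd g .
\end{equation}
Then $M_0^*=M_0$, and all moments are invariant under rescaling of~$z$.

\begin{corollary}\label{cor:moments}
Let $d\ge2$. Up to rescaling of $z$, exactly
\[
\frac{d+1}{2}\binom{2d-2}{d-1}
\]
pairs $(f,g)$ have prescribed general moments. For arbitrary moments, this number bounds the number of conformal polynomials $f$ of degree $d$ as above, with $f'\neq0$ on the closed unit disc, that have these moments.
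\end{corollary}

\subsection{Organization of the paper}

Section~\ref{sec:curve} recalls the partition function and its spectral curve. We count all curves that satisfy the same equations by sending $t$ to $0$ or to $\infty$. In the appropriate limit each curve breaks into two halves with a single pole. The halves are counted in Section~\ref{sec:half}, and the limit is analyzed in Section~\ref{sec:count}. In Section~\ref{sec:degree} we show that the curves are all conjugate and are distinguished by~$\Phi$. Section~\ref{sec:special} treats divisible face degrees and harmonic moments.

\section{The partition function and its spectral curve}\label{sec:curve}

Let $s_\lambda(\mathbf p)$ be the Schur function written in the power sums $p_1,p_2,\dots$, and let $c(\square)$ be the content of a box.

\begin{definition}\label{def:Phi}
The free energies $F_g$ are defined by
\[
\sum_{\lambda}t^{|\lambda|}\,s_\lambda(\mathbf p/\hbar)\,s_\lambda(\mathbf q/\hbar)\prod_{\square\in\lambda}G\bigl(\hbar\,c(\square)\bigr)=\exp\sum_{g\ge0}\hbar^{2g-2}F_g .
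\]
We put $\Phi=t\,\partial F_0/\partial t$ and $W_k=k\,\partial F_0/\partial p_k$ for $k\ge1$. After differentiating, we set $p_i=0$ for $i>n$ and $q_i=0$ for $i>m$.
\end{definition}

By homogeneity,
\begin{equation}\label{eq:homog}
\Phi=\sum_{k=1}^np_kW_k .
\end{equation}
We write $P(x)=\sum_{k=1}^np_kx^k$ and $Q(x)=\sum_{k=1}^mq_kx^k$. Below we work over a field of characteristic zero containing the parameters, with $p_nq_mt\ne0$.

\begin{definition}\label{def:curve}
A \emph{configuration} consists of a Laurent polynomial $H=\sum_{i=-n}^mh_iz^i$ with $h_{-n}h_m\neq0$ and, for each $c$, a divisor $A_c(z)$ of $z^n(v_c+H)$ with $\deg A_c=m$ and $A_c(0)=1$. Thus
\[
v_c+H=\alpha_cA_cB_c,
\]
where $\alpha_c\ne0$ and $B_c$ is a polynomial of degree $n$ in $1/z$ with constant term $1$. Put
\[
\cA=\prod_cA_c^{\eps_c},\quad \cB=\prod_cB_c^{\eps_c},\quad \tau=t\prod_c\alpha_c^{\eps_c},\quad X=\frac z{\cA},\quad Y=\frac1{\tau z\,\cB},
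\]
so that
\begin{equation}\label{eq:XY}
t\,X\,Y\,G(H)=1 .
\end{equation}
The configuration is a \emph{spectral curve} if
\begin{align}
H&=P(1/X)+O(z) &&\text{at } z=0,\label{eq:S0}\\
H&=Q(1/Y)+O(1/z) &&\text{at } z=\infty.\label{eq:Sinf}
\end{align}
\end{definition}

\begin{theorem}[\cite{BCCG}]\label{thm:BCCG}
Let the $p_k$, $q_k$, $v_c$ lie in a field $\mathbf k$, with all $v_c\neq0$, and let $t$ be a formal variable. There is a unique spectral curve with coefficients in $\mathbf k[[t]]$ such that $A_c\equiv1\pmod t$ for all~$c$. At $z=0$ it satisfies
\begin{equation}\label{eq:W}
H-P(1/X)=\sum_{k\ge1}W_kX^k .
\end{equation}
\end{theorem}

We call it the \emph{formal curve}. In~\cite{BCCG} the weight is a product of factors $(1+u_cy)^{\pm1}$, which may be repeated. The system used there is
\[
\alpha_cB_c=v_c+\Bigl[\frac{P(1/X)}{A_c}\Bigr]_{\le0},\qquad \alpha_cA_c=v_c+\Bigl[\frac{Q(1/Y)}{B_c}\Bigr]_{\ge0},
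\]
written for the unknowns $\alpha_cA_c/v_c$ and $B_c$, with $u_c=1/v_c$ and with $z$ and $t$ rescaled. The brackets select powers of $z$ in the expansions at $0$ and at $\infty$, respectively. These equations are \eqref{eq:S0} and \eqref{eq:Sinf} divided by $A_c$ and by~$B_c$.

\begin{remark}\label{re:symmetry}
In the coordinate $w=1/(\tau z)$ the $B_c$ are polynomials with constant term $1$, and $Y=w/\cB$. Hence Definition~\ref{def:curve} is symmetric under the exchange of $(z,n,P,A_c,X)$ and $(w,m,Q,B_c,Y)$.
\end{remark}

For any configuration, $X$ and $Y$ are local coordinates at $0$ and $\infty$. We can therefore expand
\[
H=\sum_{k=0}^n\tilde p_kX^{-k}+O(z),\qquad H=\sum_{k=0}^m\tilde q_kY^{-k}+O(1/z).
\]
A spectral curve is a configuration with $\tilde p_k=p_k$ and $\tilde q_k=q_k$ for $k\geq1$, and $\tilde p_0=\tilde q_0=0$. One of these equations is redundant.

\begin{lemma}\label{lem:p0q0}
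Every configuration satisfies $\tilde p_0=\tilde q_0$.
\end{lemma}

\begin{proof}
The form $H\dlog X$ has residue $\tilde p_0$ at $0$. Its other finite poles are roots of the $A_c$, where $H=-v_c$, and they contribute $m\sum\eps_cv_c$. Further, $\Res_\infty H\dlog(v_c+H)=mv_c$. So by~\eqref{eq:XY} the residue of $H\dlog X$ at $\infty$ is $-\tilde q_0-m\sum\eps_cv_c$. The residues add up to zero.
\end{proof}

\section{Spectral curves with a single pole}\label{sec:half}

In this section and the next one, the $p_k$, $q_k$ and $v_c$ are complex numbers that are algebraically independent over $\Q$.

\begin{definition}
A \emph{half-curve of type $j$} for $P$ consists of a Laurent polynomial $h=\sum_{i=-n}^0h_iz^i$ and divisors $a_c$ of $z^n(v_c+h)$, with $a_c(0)=1$ and $\deg a_c=j_c$, such that
\[
h=P(1/x)+O(z),\qquad\text{where } x=z\Big/\prod_ca_c^{\eps_c}.
\]
\end{definition}

\subsection{The constant term}

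Consider any $h$ and $a_c$ as in the definition, without imposing the last condition, and expand $h=\sum_{k=0}^n\tilde p_kx^{-k}+O(z)$. The residue theorem for $h\dlog x$ gives
\begin{equation}\label{eq:p0}
\tilde p_0=(1-J)h_0-\sum_c\eps_cj_cv_c .
\end{equation}

\begin{lemma}\label{lem:const}
For a half-curve of type $j$ we have $J\ne1$,
\begin{equation}\label{eq:h0}
h_0=\frac{1}{1-J}\sum_c\eps_cj_cv_c ,
\end{equation}
and $v_c+h_0\neq0$ for all $c$.
\end{lemma}

\begin{proof}
We use~\eqref{eq:p0} with $\tilde p_0=0$, and the linear independence of the $v_c$ over $\Q$. If $J=1$, then all $j_c$ vanish, so $J=0$, a contradiction. If $v_c+h_0=0$, then $j_{c'}=0$ for $c'\ne c$ and $\eps_cj_c+1-J=0$. But in that case $\eps_cj_c+1-J=1$.
\end{proof}

\subsection{A rigidity lemma}

The next lemma controls all solutions at infinity that we will meet. Its proof is the logarithmic derivative argument familiar from the Mason--Stothers inequality.

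\begin{lemma}\label{lem:rigid}
Let $R\in\C[z]$ have degree at most $n$ and $R(0)=1$. Let $a_c$ be divisors of $R$ with $a_c(0)=1$, and let $a=\prod a_c^{\eps_c}$. If $R\equiv a^n \pmod{z^{n+1}}$, then either $R=1$, or $a=1-\beta z$ and $R=(1-\beta z)^n$ with $\beta\ne0$.
\end{lemma}

\begin{proof}
The logarithmic derivative of $a^n/R$ vanishes at infinity and has at most $n$ poles, all simple. So its numerator has degree less than $n$. It vanishes at $0$ to order at least $n$, hence identically. Thus $R=a^n$, and $a$ is a polynomial of degree at most one.
\end{proof}

\subsection{The number of half-curves}

\begin{lemma}\label{lem:generic}
At a half-curve, each $z^n(v_c+h)$ has $n$ distinct roots, so the $a_c$ are locally analytic functions of $h$. The Jacobian of $(\tilde p_1,\dots,\tilde p_n)$ with respect to $(h_{-1},\dots,h_{-n})$ is nonzero. So is the Jacobian of $(\tilde p_0,\dots,\tilde p_n)$ with respect to $(h_0,\dots,h_{-n})$.
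\end{lemma}

\begin{proof}
By~\eqref{eq:h0}, $h_0$ lies in $\Q(v)$. The numbers $p_1,\dots,p_n$ are algebraic over $\Q(v,h_{-1},\dots,h_{-n})$ and algebraically independent over $\Q(v)$. Hence $h_{-1},\dots,h_{-n}$ are algebraically independent over $\Q(v)$. Since $v_c+h_0\neq0$, the polynomial $z^n(v_c+h)$ has degree $n$ and nonzero discriminant. The first Jacobian is that of one transcendence basis with respect to another, so it is nonzero. By~\eqref{eq:p0}, the second is $1-J$ times the first.
\end{proof}

\begin{proposition}\label{prop:half}
If $J\neq1$, there are exactly $\prod_c\binom n{j_c}$ half-curves of type $j$ for $P$.
\end{proposition}

\begin{proof}
We may assume that all $j_c\le n$. Take as unknowns the coefficients of polynomials $a_c$ with $a_c(0)=1$ and $\deg a_c\le j_c$, and give weight $i$ to a coefficient of $z^i$. Put $a=\prod a_c^{\eps_c}$ and
\[
\Theta=z^nP(1/x)=\sum_{k=1}^np_kz^{n-k}a^k .
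\]
The condition $h=P(1/x)+O(z)$ defines $z^nh$ as the truncation of $\Theta$ modulo $z^{n+1}$. Consider the equations
\begin{equation}\label{eq:bezout}
[z^i]\,\frac{\Theta+v_cz^n}{a_c}=0,\qquad n-j_c<i\le n,\quad 1\le c\le\ell .
\end{equation}
They say that $z^n(v_c+h)=a_cb_c$ with $\deg b_c\le n-j_c$. A solution is a half-curve of some type. By Lemma~\ref{lem:const} we then have $\deg a_cb_c=n$, which forces $\deg a_c=j_c$. So the solutions of~\eqref{eq:bezout} are precisely the half-curves of type~$j$.

These solutions have multiplicity one. Indeed, for fixed $a_c$ the passage from the $h_i$ to the $\tilde p_k$ is an invertible linear map. Near a solution, the system~\eqref{eq:bezout} is therefore equivalent to the equations $\tilde p_0=0$, $\tilde p_k=p_k$ on the space of pairs $(h,a_c)$, and Lemma~\ref{lem:generic} applies.

The equation with indices $(c,i)$ has weighted degree at most $i$, and its part of degree $i$ is $p_n[z^i]\,a^n/a_c$. Suppose that all these parts vanish. Then the truncation $R$ of $a^n$ modulo $z^{n+1}$ equals $a_cb_c$ with $\deg b_c\le n-j_c$. In the second case of Lemma~\ref{lem:rigid} we would have $\deg R=n$. Then $\deg a_c=j_c$ for all $c$ and $J=\deg a=1$, which is excluded. Hence $R=1$ and all $a_c=1$.

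Thus the leading parts vanish simultaneously only at the origin. By the weighted B\'ezout theorem, the number of solutions is
\[
\prod_c\frac{n(n-1)\cdots(n-j_c+1)}{j_c!}.\qedhere
\]
\end{proof}

\section{The number of spectral curves}\label{sec:count}

Let $\PF$ be the field of complex Puiseux series in a variable $s$. It is algebraically closed, and it has an absolute value that is trivial on $\C$, with $|s|<1$. By reduction we mean setting $s=0$. We choose
\begin{equation}\label{eq:t}
t=
\begin{cases}
s^{-1}&\text{if } r\ge\frac1n+\frac1m,\\
s&\text{if } r<\frac1n+\frac1m,
\end{cases}
\end{equation}
and count the spectral curves over $\PF$.

For $\rho>0$ put $\|\sum f_iz^i\|_\rho=\max|f_i|\rho^i$. This norm is multiplicative and extends to rational functions. For a Laurent polynomial $f$, the function $\log\|f\|_\rho$ is convex and piecewise linear in $\log\rho$. Its slope increases at $\rho$ by the number of roots of absolute value $\rho$.

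\subsection{Bounds on the roots}

Fix a spectral curve over $\PF$. By its \emph{roots} we mean the roots of all the polynomials $z^n(v_c+H)$. Each of these polynomials has constant term $p_n$, by~\eqref{eq:S0}. Let $\rho_0$ be the least value of $|z|$ at a root, and $\sigma_0$ the least value of $|w|$, where $w=1/(\tau z)$. The largest value of $|z|$ at a root is $\rho_\infty=1/(|\tau|\sigma_0)$.

\begin{lemma}\label{lem:bounds}
We have $\rho_0\ge1$ and $\sigma_0\ge1$.
\end{lemma}

\begin{proof}
Let $\Lambda=\min_\rho\|H\|_\rho$. If $\rho_0\ge1$, then $\|H\|_1=1$ and so $\Lambda\le1$.

Suppose that $\rho_0<1$. Substitute $z=\pi\zeta$ with $|\pi|=\rho_0$. The polynomials $z^n(v_c+H)/p_n$ and $A_c$ have integral coefficients in $\zeta$. Since $v_cz^n$ reduces to zero, the former all have the same reduction $R(\zeta)$. It is nonconstant, and it is also the reduction of $z^nH/p_n$. The reductions $\bar A_c$ divide $R$, and~\eqref{eq:S0} reduces to
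\[
R\equiv\bar{\cA}^{\,n}\pmod{\zeta^{n+1}} .
\]
By Lemma~\ref{lem:rigid}, either $\deg R>n$, or $\deg R=n$ and $\sum\eps_c\deg\bar A_c=1$. The slope of $\log\|H\|_\rho$ is $-n$ below $\rho_0$ and $\deg R-n\ge0$ just above it. Hence
\[
\Lambda=\|H\|_{\rho_0}=\rho_0^{-n}>1 .
\]

Thus $\rho_0<1$ is equivalent to $\Lambda>1$. By Remark~\ref{re:symmetry}, so is $\sigma_0<1$. Assume that $\Lambda>1$. Then also $\Lambda=\|H\|_{\rho_\infty}=\sigma_0^{-m}$, and
\[
\|X\|_{\rho_0}=\rho_0=\Lambda^{-1/n},\qquad \|Y\|_{\rho_\infty}=\sigma_0=\Lambda^{-1/m}.
\]

We claim that $\|X\|_{\rho_\infty}=\|X\|_{\rho_0}$. We may assume $\rho_\infty>\rho_0$. By convexity, $\|H\|_\rho=\Lambda$ on the whole interval $[\rho_0,\rho_\infty]$. In particular $\deg R=n$. Since $|v_c|=1<\Lambda$, we have $\|v_c+H\|_\rho=\Lambda$ there too, so there are no roots with $\rho_0<|z|<\rho_\infty$. On this interval $\|A_c\|_\rho=(\rho/\rho_0)^{\deg\bar A_c}$, and hence $\|\cA\|_\rho=\rho/\rho_0$. The claim follows.

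Taking the norm of~\eqref{eq:XY} at $\rho_\infty$, we obtain
\[
|t|=\Lambda^{\frac1n+\frac1m-r}.
\]
This contradicts~\eqref{eq:t} in both cases.
\end{proof}

\subsection{Degeneration}

By Lemma~\ref{lem:bounds}, all roots satisfy $1\le|z|\le1/|\tau|$. Therefore $\|v_c+H\|_1=\|A_c\|_1=1$, and
\begin{equation}\label{eq:alpha}
|\alpha_c|=\|B_c\|_1^{-1}.
\end{equation}
If $|\tau|=1$, then all $|\alpha_c|=1$ and $|t|=1$, which is false. So $|\tau|<1$. Write
\begin{equation}\label{eq:twoscales}
H=\sum_{i=-n}^0h_iz^i+\sum_{i=1}^mh_i'(\tau z)^i .
\end{equation}
All $h_i$ and $h'_i$ here are integral, because $\|H\|_1=\|H\|_{1/|\tau|}=1$.

Reducing $H$ and the $A_c$ in the coordinate $z$, we get a half-curve for $P$ of some type $j$. By Lemma~\ref{lem:const}, $J\ne1$ and $|v_c+h_0|=1$. Hence $v_c+H$ has $n$ \emph{inner} roots, with $|z|=1$, and $m$ \emph{outer} roots, with $|w|=1$. The polynomial $A_c$ takes $j_c$ inner roots and $m-j_c$ outer ones, so $B_c$ takes $j_c$ outer roots.

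Reducing $H$ and the $B_c$ in the coordinate $w$, we therefore get a half-curve for $Q$ of the same type~$j$. Finally, \eqref{eq:alpha} gives $|\alpha_c|=|\tau|^{j_c}$, so $|t|=|\tau|^{1-J}$. We have proved the following.

\begin{proposition}\label{prop:degen}
Every spectral curve over $\PF$ has $|\tau|<1$ and reduces to a pair of half-curves, for $P$ and for $Q$, of a common type $j$. We have $J>1$ if $t=s^{-1}$, and $J<1$ if $t=s$.
\end{proposition}

\subsection{Gluing}

\begin{proposition}\label{prop:glue}
Every pair of half-curves as in Proposition~\ref{prop:degen} is the reduction of exactly $|J-1|$ spectral curves over $\PF$.
\end{proposition}

\begin{proof}
By~\eqref{eq:h0} the two half-curves have the same constant term. So they determine complex values of all the coefficients $h_i,h_i'$ in~\eqref{eq:twoscales}. We let these coefficients vary near those values, and treat $\tau$ as an independent variable near $0$.

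By Lemma~\ref{lem:generic}, the $z$-coordinates of the inner roots and the $w$-coordinates of the outer roots are nonvanishing analytic functions of $(h,h',\tau)$. The half-curves prescribe which roots go to $A_c$ and which go to $B_c$. Then the coefficients of $A_c$ in $z$ and of $B_c$ in $w$ are analytic. The same holds for the $\tilde p_k$ and $\tilde q_k$, computed with $X=z/\cA$ and $Y=w/\cB$.

Consider the $n+m+1$ equations
\begin{equation}\label{eq:glue}
\tilde p_0=0,\qquad \tilde p_k=p_k\ \ (1\le k\le n),\qquad \tilde q_k=q_k\ \ (1\le k\le m).
\end{equation}
At $\tau=0$ these are the functions of Section~\ref{sec:half}. In particular, the $\tilde p_k$ do not depend on $h'$. So the Jacobian matrix with respect to $(h,h')$ is block triangular, and it is invertible by Lemma~\ref{lem:generic}.

Hence~\eqref{eq:glue} has a unique solution $(h(\tau),h'(\tau))$ in power series in $\tau$ with the given value at $0$. By Hensel's lemma, every solution over $\PF$ with the given reduction is obtained from it by substituting some $\tau\in\PF$ with $|\tau|<1$.

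By Lemma~\ref{lem:p0q0}, such a solution with $\tau\neq0$ is a spectral curve if and only if $t=\tau\prod\alpha_c^{-\eps_c}$. The coefficient of $z^{-n}$ in $v_c+H=\alpha_cA_cB_c$ shows that $p_n/\alpha_c$ is, up to sign, the product of the $z$-coordinates of the roots of $B_c$. Of these roots $j_c$ are outer, so $\alpha_c$ is $\tau^{j_c}$ times a unit of $\C[[\tau]]$. The remaining equation is thus
\[
t=\tau^{1-J}u(\tau),\qquad u\in\C[[\tau]],\quad u(0)\neq0 .
\]
Given the sign of $1-J$, it has exactly $|J-1|$ solutions with $0<|\tau|<1$. They give distinct spectral curves.
\end{proof}

\begin{theorem}\label{thm:count}
For general values of the parameters there are exactly $N$ spectral curves.
\end{theorem}

\begin{proof}
The equations are defined over $\Q$, and our parameters, including $t$, are algebraically independent over $\Q$. So it suffices to count over $\PF$. Propositions~\ref{prop:half}, \ref{prop:degen} and~\ref{prop:glue} give $N_+$ curves if $r\ge1/n+1/m$, and $N_-$ curves otherwise. By~\eqref{eq:diff}, this number is $\max(N_+,N_-)$ in both cases.
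\end{proof}

\section{The degree of the generating series}\label{sec:degree}

From now on the parameters are indeterminates. Let $\mathbf k=\C(p,q,v)$ and $K=\mathbf k(t)$. Let $E\subset\mathbf k((t))$ be the field generated over $K$ by the coefficients of $H$ and of the $A_c$ for the formal curve.

\subsection{Irreducibility}

\begin{proposition}\label{prop:irred}
We have $[E:K]=N$. For the formal curve, each $z^n(v_c+H)$ has distinct roots.
\end{proposition}

\begin{proof}
Let $\tilde\cS$ be the complex variety of all tuples $(v,t,H,A_1,\dots,A_\ell)$ in which $t\ne0$ and $(H,A_c)$ is a configuration. It maps with finite fibers to the space of triples $(v,t,H)$. This map is a covering outside the hypersurfaces $D_c$ on which $z^n(v_c+H)$ has a multiple root.

The monodromy group of all the roots is a subgroup of $(S_{n+m})^\ell$ that surjects onto each factor. The $D_c$ are irreducible. They are distinct, since the equation of $D_c$ involves $v_c$ and no other $v_{c'}$. So a small loop around a general point of $D_c$ acts as a transposition in the $c$-th factor and trivially in the others. It follows that the monodromy group is all of $(S_{n+m})^\ell$, and the covering is connected. Thus $\tilde\cS$ has a single component of maximal dimension.

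Let $\cS\subset\tilde\cS$ be given by $\tilde p_0=0$. The substitution $H\mapsto H+\gamma$, $v_c\mapsto v_c-\gamma$ preserves each $v_c+H$ and adds $\gamma$ to $\tilde p_0$. Therefore $\tilde\cS\cong\cS\times\C$. So $\cS$ has a single component $\cS_0$ of maximal dimension $n+m+\ell+1$, and it does not lie over any $D_c$.

By Theorem~\ref{thm:count}, the map $(\tilde p,\tilde q,v,t)\colon\cS_0\to\C^{n+m+\ell+1}$ has degree $N$. The formal curve is a point of $\cS$ over the generic point of the target. So it is the generic point of $\cS_0$, and $E=\C(\cS_0)$.
\end{proof}

\subsection{Variation of the weight}

To recover the curve from $\Phi$, we differentiate with respect to the $v_c$. The one-form used below is the standard tool for variations of spectral curves, see~\cite{Kri}.

\begin{lemma}\label{lem:var}
For the formal curve we have, at $z=0$,
\[
\sum_{k\ge1}\frac{\partial W_k}{\partial v_c}\,\frac{X^k}{k}=\eps_c\log A_c(z).
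\]
\end{lemma}

\begin{proof}
Let $\delta=\partial/\partial v_c$ at fixed $z$, and consider the rational form
\[
\eta=\delta H\,\dlog X-\delta\log X\,\dd H .
\]
We show that $\eta-\eps_c\dlog A_c$ has no poles.

At $z=0$, equation~\eqref{eq:W} gives $\eta=\sum_k\delta W_k\,X^{k-1}\dd X$, which is regular.

The other possible finite poles are the roots of the polynomials $A_b$. These are simple roots of $v_b+H$. Near such a root, $X$ is $(v_b+H)^{-\eps_b}$ times a regular nonvanishing function. So $\eta$ is regular there if $b\neq c$, and it has the polar part of $\eps_c\dlog(v_c+H)$ if $b=c$.

At $z=\infty$ we use~\eqref{eq:XY} to write
\[
\eta=-\bigl(\delta H\,\dlog Y-\delta\log Y\,\dd H\bigr)+\eps_c\dlog(v_c+H).
\]
The first term is regular by~\eqref{eq:Sinf}, for the same reason as at $z=0$. The second differs from $\eps_c\dlog A_c$ by $\eps_c\dlog B_c$, which is regular at infinity.

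Hence $\eta=\eps_c\dlog A_c$. It remains to integrate from $z=0$.
\end{proof}

\subsection{A primitive element}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The partition function is symmetric in $\mathbf p$ and $\mathbf q$, so we may assume that $n\ge m$. By~\eqref{eq:W} and~\eqref{eq:homog}, the series $W_k$ and $\Phi$ lie in $E$. Put $L=K(\Phi)$. By Proposition~\ref{prop:irred}, it suffices to show that $L=E$.

The fields $L$ and $E$ are algebraic over $K$, so they are stable under differentiation with respect to every parameter. Moreover, if $\varphi\in E$ and $\partial_t\varphi\in L$, then $\varphi\in L$. Indeed, the series
\[
\varphi-\frac{\operatorname{Tr}_{E/L}\varphi}{[E:L]}
\]
is killed by $\partial_t$, and so it lies in $\mathbf k$.

For $k\le n$ we have $t\,\partial_tW_k=k\,\partial\Phi/\partial p_k\in L$. Hence $W_1,\dots,W_n$ lie in $L$, and so do their derivatives with respect to the $v_c$. By Lemma~\ref{lem:var}, the expansion of $A_c$ in powers of $X$ has coefficients in $L$ modulo $X^{n+1}$. The same is then true of $z=X\cA$. Inverting this series, we see that the expansion of $A_c$ in powers of $z$ has coefficients in $L$ modulo $z^{n+1}$. Since $\deg A_c=m\le n$, we obtain $A_c\in L[z]$.

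Therefore $X\in L(z)$, and $\alpha_cB_c=v_c+[P(1/X)/A_c]_{\le0}$ has coefficients in $L$. So does $H=\alpha_cA_cB_c-v_c$. Thus $L=E$.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Divisible face degrees}

Let $e\ge1$. Take the formal curve for the weight $G^e$ and the polynomials $P$, $Q$, with $t$ replaced by $t^e$. Then $H(z^e)$ and $A_c(z^e)$ form a configuration for the weight $G$ and the bounds $en$, $em$. Its functions $X$ and $Y$ are $e$-th roots of the old $X(z^e)$ and $Y(z^e)$. It therefore satisfies~\eqref{eq:S0} and~\eqref{eq:Sinf} for the polynomials $P(x^e)$ and $Q(x^e)$.

By Theorem~\ref{thm:BCCG} it is the formal curve for these data. By~\eqref{eq:W} and~\eqref{eq:homog}, the two series $\Phi$ coincide. Theorem~\ref{thm:main} now gives the following.

\begin{proposition}\label{prop:orbifold}
Restrict the series $\Phi$ for the weight $G$ to profiles whose parts are multiples of $e$, bounded by $en$ and $em$. Its degree over $\C(p,q,v,t^e)$ is the number $N$ attached to $n$, $m$ and the exponents $e\eps_1,\dots,e\eps_\ell$.
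\end{proposition}

\subsection{Harmonic moments}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
We have $M_{d-1}=a_1^db_d$ and $M^*_{d-1}=b_1^da_d$. So for general moments these four coefficients are nonzero, and we can rescale $z$ to make $a_1=1$.

Take $G=(v+y)^{-1}$, $n=m=d-1$ and $t=1$. The choice $t=1$ is no restriction, since $t$ can be absorbed into the $q_k$. Put
\[
v=M_0,\qquad H=fg-M_0,\qquad A=f/z .
\]
Then $X=f$ and $Y=g$, and every configuration arises in this way from a unique pair. Equations~\eqref{eq:moments} become \eqref{eq:S0} and~\eqref{eq:Sinf} with $p_k=M_k$ and $q_k=M_k^*$. By Theorem~\ref{thm:count}, the number of solutions is
\[
(1+\kappa)C=\frac{d+1}2\binom{2d-2}{d-1}.
\]

Now let $f$ be a conformal polynomial as in the statement, and let $g=\sum\bar a_kz^{-k}$. Distinct $f$ give distinct pairs up to rescaling. The roots of $f'$ lie outside the unit circle and those of $z^{d+1}g'$ lie inside it, so these polynomials are coprime.

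Consider a variation $(\delta f,\delta g)$ that fixes $a_1$ and all moments to first order. As in the proof of Lemma~\ref{lem:var}, the form $\delta g\,\dd f-\delta f\,\dd g$ is regular at $0$ and at $\infty$, so it vanishes. Hence $f'$ divides $\delta f$. So does $z^2$, while $f'(0)\ne0$ and $\deg\delta f\le d$. Therefore $\delta f=0$, and then $\delta g=0$.

Thus the moment map is a local isomorphism at each such pair, taken up to rescaling. These pairs persist when the moments are perturbed to general values, and the bound follows.
\end{proof}

\end{document}
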